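\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\IP}{\mathbb P}
\newcommand{\Pow}{\mathcal P}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\hot}{\mathfrak}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fin}{\mathrm{Fin}}

\title[Products of Hurewicz spaces and large continuum]{Products of Hurewicz spaces in the Hechler models with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

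\subjclass[2020]{Primary: 03E35, 54D20. Secondary: 03E17, 54B10.}
\keywords{Hurewicz space, Menger space, Scheepers space, Hechler forcing,
finite support iteration, large continuum.}

\begin{document}

\begin{abstract}
We prove that the preservation of the Hurewicz property by finite products of
metrizable spaces, known to hold in the Laver model, is consistent with
arbitrarily large continuum. For a regular $\kappa=\kappa^\w$, it holds after
the finite support iteration of Hechler forcing of length $\kappa$ if and only
if $\nu^\w<\kappa$ for all $\nu<\kappa$ in the ground model. In these extensions
multiplication by a Hurewicz space also preserves the Menger and Scheepers
properties of metrizable spaces. On the other hand, the Hurewicz property is
not productive if $\hot d=\w_1$ or $\hot p=\hot c$.
\end{abstract}

\maketitle

\section{Introduction}

The covering properties studied in this article are weakenings of
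$\sigma$-compactness. A topological space $X$ is \emph{Hurewicz} \cite{Hur27} if
from any open covers $\U_n$ of $X$, $n\in\w$, one can select finite
$\V_n\subset\U_n$ so that each point of $X$ lies in $\bigcup\V_n$ for almost all
(i.e., all but finitely many) $n$. Asking instead that each point, respectively
each finite subset, be covered by $\bigcup\V_n$ for infinitely many $n$, we get
the \emph{Menger}, respectively the \emph{Scheepers}, property. For the cardinal
characteristics used below see \cite{Bla10}.

Let us say that the Hurewicz property is \emph{productive} if it is preserved
by finite products of metrizable spaces. ZFC does not decide whether this is the
case. Productivity fails under CH \cite{COC2}, under
$\mathit{cov}(\mathcal N)=\mathit{cof}(\mathcal N)$ \cite{SchTsa02}, in the Miller
and Sacks models \cite{RepZdo19,Zdo20}, and whenever there is a Sierpi\'nski set
of size at least $\hot b$ \cite{MarPolZak25}. In the positive direction,
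Repov\v{s} and Zdomskyy \cite{RepZdo17} showed that in the Laver model the product
of two metrizable Hurewicz spaces is Menger. Zdomskyy \cite[Theorem~1.1]{Zdo20}
then proved that the Hurewicz property is productive there. This was improved
once more in \cite{RepZdo25}: in the same model, a Lindel\"of product of a
Hurewicz space and a Menger space is Menger.

These three results rest on Laver's analysis of names \cite{Lav76}, used as in
\cite{MilTsa10}. They are thus tied to a countable support iteration and to
$\hot c=\w_2$, and we know of no other model of productivity in the literature.
Our main theorem removes the restriction on the continuum. It also determines
exactly which of the Hechler models of $\hot b=\hot c$ satisfy productivity.

\begin{theorem}\label{main}
Let $\kappa=\kappa^\w$ be a regular cardinal in $V$, and let $V[G_\kappa]$ be the
extension by the finite support iteration of Hechler forcing of length $\kappa$,
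so that $\mathit{add}(\mathcal M)=\hot b=\hot c=\kappa$ in $V[G_\kappa]$.
\begin{enumerate}
\item Suppose that in $V$ we have $\nu^\w<\kappa$ for all $\nu<\kappa$. Then the
Hurewicz property is productive in $V[G_\kappa]$. Moreover, in this model the
product of a Hurewicz space and a Hurewicz (resp.\ Menger, Scheepers) space is
Hurewicz (resp.\ Menger, Scheepers) whenever it is Lindel\"of.
\item Otherwise, in $V[G_\kappa]$ there are two Hurewicz subspaces of $2^\w$ whose
product is not Menger.
\end{enumerate}
\end{theorem}

The first item applies, over any ground model, to $\kappa=(\lambda^\w)^+$ for every
infinite $\lambda$. Under GCH it applies to every uncountable regular cardinal
which is not the successor of a cardinal of countable cofinality. Since
$\mathit{cov}(\mathcal M)>\w_1$ in the resulting models, we also see that
productivity does not imply Borel's conjecture. The ground model matters: adding
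$\w_2$ Hechler reals gives productivity if $V$ satisfies CH, and its failure if
$V$ satisfies $\hot c=\w_2$.

The result of \cite{Zdo20} comes from a characterization of Hurewicz sets of
reals. Following Medini (see \cite[Definition~2.1]{Zdo20}), call $Z\subset 2^\w$
\emph{countably controlled} if each countable subset of $Z$ is contained in a
$G_\delta$-subset of $2^\w$ lying inside $Z$. The complement of a Hurewicz set is
always countably controlled, and in the Laver model the converse holds:
\begin{itemize}
\item[(CC)] \emph{Every subspace of $2^\w$ with countably controlled complement
is Hurewicz.}
\end{itemize}
For this statement we find all possible values of $\hot b$.

\begin{theorem}\label{main_cc}
{\rm (CC)} holds in the models of Theorem~\ref{main}(1), and it fails whenever
$\hot b$ is the successor of a cardinal of countable cofinality.

Consequently, if GCH holds and $\kappa$ is regular and uncountable, then
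{\rm (CC)} together with $\hot b=\kappa$ holds in some cofinality preserving
extension if and only if $\kappa$ is not the successor of a cardinal of countable
cofinality.
\end{theorem}

Szewczak and Tsaban \cite[Section~7]{SzeTsa17} asked for mild hypotheses refuting
productivity. We give two, which mark the limits of Theorem~\ref{main}. By the
first, productivity requires $\hot d>\w_1$, however large the continuum is. By the
second, $\mathit{add}(\mathcal M)=\hot c$ in our models cannot be strengthened to
Martin's Axiom for $\sigma$-centered posets.

\begin{theorem}\label{main_neg}
\begin{enumerate}
\item If $\hot d=\w_1$, then there are two Hurewicz subspaces of $2^\w$ whose
product is not Menger.
\item If $\hot p=\hot c$, then there are two Hurewicz ideals on $\w$ whose product
is not Hurewicz.
\end{enumerate}
\end{theorem}

The ranges in Theorems~\ref{main} and \ref{main_cc} are exact for the Hechler
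models considered and for (CC), respectively. For productivity in arbitrary models we
have not been able to settle the following cases.

\begin{question}
Is the productivity of the Hurewicz property consistent with
$\w_1=\hot b<\hot d$? With $\hot b=\aleph_{\w+1}$? With $\w_1<\hot b<\hot c$?
Does it imply (CC)?
\end{question}

Our starting point is an idea of Miller \cite{Mil03}. A real added by a
$\sigma$-centered poset belongs to all ground model $G_\delta$-sets containing a
suitable countable ground model set, obtained by choosing one possible value of
the real for each centered piece. This alone cannot give productivity, by
Theorem~\ref{main_neg}(2). The additional ingredient is Lemma~\ref{fusion}, which
plays the role of fusion for finite support iterations of Hechler forcing. It is
related in spirit to the preservation theorem of Baumgartner and Dordal
\cite{BauDor85}, but uses no rank analysis.

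\section{Proofs of Theorems~\ref{main} and \ref{main_cc}}

We identify $\Pow(\w)$ with $2^\w$ and infinite subsets of $\w$ with their
increasing enumerations, and we write $\Fin$ for $[\w]^{<\w}$. A star, as in
$\leq^*$, $\subset^*$, $=^*$, allows finitely many exceptions. The following facts
about $X\subset 2^\w$, see \cite[Theorems 4.3, 4.4, and 5.7]{COC2}, will be used
freely.
\begin{itemize}
\item $X$ is Hurewicz (resp.\ Menger) iff all its continuous images in $\w^\w$ are
bounded (resp.\ non-dominating). In particular, $X$ is Hurewicz if $|X|<\hot b$.
\item $X$ is Hurewicz iff for every $G_\delta$-set $R\supset X$ there is a
$\sigma$-compact $E$ with $X\subset E\subset R$. In particular, the complement of a
Hurewicz set is countably controlled.
\end{itemize}

The next notion replaces the properties denoted by $(\dagger)$ in
\cite{Zdo20,RepZdo25}. Approximation of a new real by a sequence of compact sets
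also appears, for Laver forcing, in the proof of \cite[Lemma~2.2]{RepZdo25}.

\begin{definition}
For $X\subset 2^\w$ let $\Sigma(X)$ be the set of all $\subset$-increasing sequences
$\vec K=\la K_m:m\in\w\ra$ of compact subsets of $X$. An \emph{expansion} is a map
$U$ assigning to each $\vec K\in\Sigma(X)$ a sequence $\la U_m(\vec K):m\in\w\ra$ of
clopen subsets of $2^\w$ with $K_m\subset U_m(\vec K)$.

We say that $X$ satisfies $(\ddagger)$ if for every expansion $U$ there is
$\mathsf K\subset\Sigma(X)$ of size less than $\hot b$ with the following property:
for every finite $E\subset X$ there is $\vec K\in\mathsf K$ such that
$E\subset U_m(\vec K)$ for almost all $m$.
\end{definition}

Hechler forcing consists of pairs $\la s,f\ra\in\w^{<\w}\times\w^\w$, where
$\la t,g\ra\leq\la s,f\ra$ if $t\supset s$, $g\geq f$ pointwise, and $t(j)\geq f(j)$
for $|s|\leq j<|t|$. We use the usual dense subset $\IP_\delta$ of its finite support
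iteration of length $\delta$. A condition is a finite function $p$ with
$\dom p\subset\delta$ and $p(i)=\la s^p_i,\dot f^p_i\ra$, where $s^p_i\in\w^{<\w}$ and
$\dot f^p_i$ is a nice $\IP_i$-name for an element of $\w^\w$. We have $q\leq p$ if
$\dom q\supset\dom p$ and $q\uhr i\forces q(i)\leq p(i)$ for all $i\in\dom p$.

Given a $\IP_\delta$-generic $G$, we write $G_i=G\cap\IP_i$, denote by $d_i$ the $i$th
Hechler real, and by $f^p_i$ the interpretation of $\dot f^p_i$. The real $d_i$
dominates $\w^\w\cap V[G_i]$, and
\begin{equation}\label{eq_gen}
p\in G\iff\forall i\in\dom p\ \big(s^p_i\subset d_i\ \wedge\
\forall j\geq|s^p_i|\ (d_i(j)\geq f^p_i(j))\big).
\end{equation}
We need two standard facts about these iterations. First, for $\alpha<\delta$ the
model $V[G]$ is an extension of $V[G_\alpha]$ by a finite support iteration of Hechler
forcing. Second, every real of $V[G]$ lies in a $\IP_\gamma$-generic extension of $V$
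for some countable $\gamma$. The latter holds because Hechler forcing is Suslin ccc:
the iteration along any $J\subset\delta$ embeds completely into $\IP_\delta$, and each
real is added by the iteration along a countable $J$, see \cite{JudShe88,Bre02}.

Suppose now that $\delta$ is countable. A \emph{type} is a finite function $\tau$ with
$\dom\tau\subset\delta$ whose values are pairs $\la s,u\ra$ of elements of $\w^{<\w}$ with
$|s|\leq|u|$. A condition $q$ \emph{has type} $\tau$ if $\dom q=\dom\tau$ and, whenever
$\tau(i)=\la s,u\ra$,
$$ s^q_i=s\quad\mbox{and}\quad q\uhr i\forces u\subset\dot f^q_i. $$
A condition may have many types or none. The set $C_\tau$ of all conditions of type
$\tau$ is non-empty. Any two of its elements have a common extension in $C_\tau$,
obtained by taking at each coordinate a name for the pointwise maximum of the two
functions.

Write $\delta$ as an increasing union of finite sets $I_m$, $m\in\w$. Let $\T_m$ consist
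of the types $\tau$ with $\dom\tau\subset I_m$ and with all values in
$m^{\leq m}\times m^{\leq m}$. The sets $\T_m$ are finite and increasing, and every type
belongs to one of them.

\begin{lemma}\label{fusion}
Let $\delta$ be countable, and let $\la r_{\tau,m}:m\in\w,\tau\in\T_m\ra\in V$ be such
that $r_{\tau,m}\in C_\tau$. Suppose that $G$ is $\IP_\delta$-generic and $p\in G$. Then
for almost all $m$ there is $\tau\in\T_m$ such that $r_{\tau,m}\in G$ and $p$ has an
extension of type $\tau$.
\end{lemma}

\begin{proof}
For $i<\delta$ and $m,j\in\w$ set
$$ h_{i,m}(j)=\max\big(\{m\}\cup\{f_i^{r_{\tau,m}}(j):\tau\in\T_m,\ i\in\dom\tau\}\big). $$
Then $\la h_{i,m}:m\in\w\ra\in V[G_i]$. Let $\theta_i(m)$ be the least $N$ such that
$d_i(j)\geq h_{i,m}(j)$ for all $j\geq N$. If $m>d_i(j)$ then $\theta_i(m)>j$, so
$\theta_i$ tends to infinity. However, it does so very slowly:
\begin{equation}\label{eq_slow}
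\mbox{if } F\in\w^\w\cap V[G_i],\mbox{ then } F(\theta_i(m))<m\mbox{ for almost all }m.
\end{equation}
Indeed, the function $H(j)=\max\{h_{i,k}(j):k\leq F(j+1)\}$ belongs to $V[G_i]$, and
hence $H\leq^*d_i$. For large $m$ and $j=\theta_i(m)-1$, the minimality of $\theta_i(m)$
now gives $H(j)\leq d_i(j)<h_{i,m}(j)$. Therefore $m>F(j+1)$.

Call a condition $q$ \emph{$m$-good} if $q\in G$ and $q$ has a type $\tau\in\T_m$ such
that $|u|=\theta_i(m)$ whenever $\tau(i)=\la s,u\ra$. In this case $r=r_{\tau,m}$ belongs
to $G$. To see this we verify (\ref{eq_gen}) for $r$ by induction on $i\in\dom\tau$.
Let $\tau(i)=\la s,u\ra$. Since $r\uhr i$ and $q$ are in $G$, we have $s\subset d_i$, and
both $f^r_i$ and $f^q_i$ extend $u$. Thus $d_i(j)\geq f^q_i(j)=f^r_i(j)$ for
$|s|\leq j<|u|$. For $j\geq|u|=\theta_i(m)$ we have $d_i(j)\geq h_{i,m}(j)\geq f^r_i(j)$.

It is therefore enough to prove, by induction on $\beta\leq\delta$, that every
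$p\in G_\beta$ has an $m$-good extension in $\IP_\beta$ for almost all $m$. The empty
condition is $m$-good for all $m$, and limit steps are trivial because supports are
finite. So let $\beta=i+1$ and $p\in G_\beta$, where we may assume that $i\in\dom p$.

Work in $V[G_i]$. This model contains $\la\theta_l:l<i\ra$, and hence also the set of
pairs $\la q,m\ra$ such that $q\in\IP_i$ is $m$-good. For each $N$ pick $p_N\in G_i$
which extends $p\uhr i$ and decides $\dot f^p_i\uhr N$. By the inductive assumption
there is $F\in\w^\w\cap V[G_i]$ such that for all $N$ and all $m\geq F(N)$:
\begin{itemize}
\item $p_N$ has an $m$-good extension in $\IP_i$; and
\item $i\in I_m$, and both $s^p_i$ and $f^p_i\uhr N$ belong to $m^{\leq m}$.
\end{itemize}
By (\ref{eq_slow}), for almost all $m$ the number $N=\theta_i(m)$ satisfies
$N\geq|s^p_i|$ and $F(N)<m$. For such $m$ take an $m$-good $q\leq p_N$ in $\IP_i$. Then
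$q\cup\{\la i,p(i)\ra\}$ extends $p$ and belongs to $G$. It is $m$-good, as witnessed by
the type of $q$ extended by the value $\la s^p_i,f^p_i\uhr N\ra$ at $i$.
\end{proof}

We can now describe the position of a new real relative to an arbitrary set of old
reals. Borel sets coded in a smaller model are reinterpreted in larger ones as usual.

\begin{lemma}\label{dichotomy}
Let $\delta$ be any ordinal, $G$ be $\IP_\delta$-generic, $z\in 2^\w\cap V[G]$, and let
$Y\in V$ be a subset of $2^\w$. Then at least one of the following holds.
\begin{itemize}
\item[$(a)$] In $V$ there is a countable $Q\subset Y$ such that $z$ belongs to every
open set coded in $V$ which contains $Q$.
\item[$(b)$] In $V$ there is an increasing sequence $\la K_m:m\in\w\ra$ of compact sets
disjoint from $Y$ such that for every sequence $\la U_m:m\in\w\ra\in V$ of clopen sets
with $K_m\subset U_m$, we have $z\in U_m$ for almost all $m$.
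\end{itemize}
\end{lemma}

\begin{proof}
The conclusion mentions only $V$, $Y$, and $z$, so we may assume that $\delta$ is
countable. Let $\dot z$ be a name for an element of $2^\w$ interpreted as $z$. In $V$,
define for every type $\tau$
$$ K_\tau=\bigcap\{U\subset 2^\w: U\mbox{ is clopen and }
\exists r\in C_\tau\,(r\forces\dot z\in U)\}. $$
These compact sets have two properties.
\begin{itemize}
\item[$(i)$] If a clopen $U$ contains $K_\tau$, then some $r\in C_\tau$ forces
$\dot z\in U$. This follows from compactness, since $C_\tau$ is directed.
\item[$(ii)$] If a clopen $U$ meets $K_\tau$, then every $r\in C_\tau$ has an extension
forcing $\dot z\in U$. Otherwise $r$ would witness that $K_\tau\subset 2^\w\setminus U$.
\end{itemize}
Call $\tau$ \emph{bad} if $K_\tau\cap Y\neq\emptyset$, and let $D$ be the set of conditions
having a bad type. By genericity there is $p\in G$ such that either $D$ is dense below
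$p$, or no extension of $p$ is in $D$.

In the first case pick, in $V$, a point of $K_\tau\cap Y$ for each bad $\tau$, and let $Q$
be the set of these points. If $O\supset Q$ is open and coded in $V$, then by $(ii)$ the
conditions forcing $\dot z\in O$ are dense below $p$. This gives $(a)$.

In the second case let $K_m$ be the union of the $K_\tau$ over all $\tau\in\T_m$ which are
not bad. Given $\la U_m:m\in\w\ra$ as in $(b)$, use $(i)$ to choose in $V$ conditions
$r_{\tau,m}\in C_\tau$, for $\tau\in\T_m$, so that $r_{\tau,m}\forces\dot z\in U_m$ unless
$\tau$ is bad. No extension of $p$ has a bad type, so Lemma~\ref{fusion} yields
$z\in U_m$ for almost all $m$.
\end{proof}

\begin{lemma}\label{hechler}
In the models of Theorem~\ref{main}(1), every $X\subset 2^\w$ with countably controlled
complement satisfies $(\ddagger)$.
\end{lemma}

\begin{proof}
Let $U$ be an expansion. There is $\alpha<\kappa$ such that:
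\begin{itemize}
\item[$(i)$] $X\cap V[G_\alpha]\in V[G_\alpha]$;
\item[$(ii)$] every $Q\subset 2^\w\setminus X$ which is a countable set in $V[G_\alpha]$ is
contained in a $G_\delta$-set coded in $V[G_\alpha]$ and disjoint from $X$;
\item[$(iii)$] every compact set coded in $V[G_\alpha]$ which is not contained in $X$ has
a point in $V[G_\alpha]\setminus X$; and
\item[$(iv)$] $U(\vec K)$ is coded in $V[G_\alpha]$ whenever $\vec K\in\Sigma(X)$ is.
\end{itemize}
Indeed, by the assumption on $\kappa$, for each $\beta<\kappa$ there are fewer than
$\kappa$ nice $\IP_\beta$-names for reals. For each of them fix in $V$ a maximal antichain
deciding whether the real is in $X$. Fix also nice names for the objects required in
$(ii)$--$(iv)$ in case the real codes a set or a sequence as there. By the ccc and the
regularity of $\kappa$, all of these involve only conditions from $\IP_{\pi(\beta)}$ for
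some $\pi(\beta)<\kappa$. Since $\kappa>\w_1$, there is $\alpha<\kappa$ of cofinality $\w_1$
closed under $\pi$. Every real of $V[G_\alpha]$ appears at an earlier stage, so $\alpha$ is
as required.

Let $\mathsf K$ consist of all elements of $\Sigma(X)$ coded in $V[G_\alpha]$. Then
$|\mathsf K|<\kappa=\hot b$. Given a finite $E\subset X$, apply Lemma~\ref{dichotomy} over
$V[G_\alpha]$ to each $z\in E$ and to $Y=(2^\w\cap V[G_\alpha])\setminus X$, which belongs to
$V[G_\alpha]$ by $(i)$. As $z\in X$, alternative $(a)$ is excluded by $(ii)$. So we get a
sequence $\la K^z_m:m\in\w\ra$ as in $(b)$. Set $K_m=\bigcup_{z\in E}K^z_m$. By $(iii)$ we
have $K_m\subset X$, and thus $\vec K\in\mathsf K$. By $(iv)$ and $(b)$,
$E\subset U_m(\vec K)$ for almost all $m$.
\end{proof}

The effect of $(\ddagger)$ on products is a ZFC matter.

\begin{lemma}\label{product}
Suppose that $X\subset 2^\w$ satisfies $(\ddagger)$ and $Y$ is a topological space. For each
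$n$ let $\{A_{n,k}\times B_{n,k}:k\in\w\}$ cover $X\times Y$, where $A_{n,k}$ is clopen in
$2^\w$ and $B_{n,k}$ is open in $Y$. For $g\in\w^\w$ set
$W^g_n=\bigcup_{k\leq g(n)}A_{n,k}\times B_{n,k}$.

If $Y$ is Hurewicz, then there is $g$ such that each point of $X\times Y$ lies in $W^g_n$
for almost all $n$. If $Y$ is Menger (resp.\ Scheepers), then there is $g$ such that each
point (resp.\ finite subset) of $X\times Y$ is covered by $W^g_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Fix $\vec K\in\Sigma(X)$ and set
$$ O_{n,j}(\vec K)=\Big\{y\in Y: K_n\subset\bigcup\{A_{n,k}:k\leq j,\ y\in B_{n,k}\}\Big\}. $$
For each $n$ these sets are open and increase with $j$, and they cover $Y$ because
$K_n\subset X$ is compact. Choose $g_{\vec K}\in\w^\w$ such that the sets
$O_n(\vec K)=O_{n,g_{\vec K}(n)}(\vec K)$ witness the covering property of $Y$ under
consideration. Let $U_n(\vec K)$ be the intersection of $2^\w$ and all those sets
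$\bigcup_{k\in e}A_{n,k}$, $e\subset\{0,\ldots,g_{\vec K}(n)\}$, which contain $K_n$. This
defines an expansion $U$, and
\begin{equation}\label{eq_prod}
U_n(\vec K)\times O_n(\vec K)\subset W_n^{g_{\vec K}}.
\end{equation}
Take $\mathsf K$ provided by $(\ddagger)$. Since $|\mathsf K|<\hot b$, there is $g$ with
$g_{\vec K}\leq^*g$ for all $\vec K\in\mathsf K$. By (\ref{eq_prod}), for every finite
$E\subset X$ there is $\vec K\in\mathsf K$ such that $E\times O_n(\vec K)\subset W^g_n$ for
almost all $n$. All three assertions follow from the choice of the sets $O_n(\vec K)$.
\end{proof}

We arrive at the counterpart of \cite[Proposition~2.6]{Zdo20}.

\begin{proposition}\label{prop_char}
In the models of Theorem~\ref{main}(1), the following are equivalent for $X\subset 2^\w$:
\begin{enumerate}
\item $X$ is Hurewicz;
\item $2^\w\setminus X$ is countably controlled;
\item $X$ satisfies $(\ddagger)$;
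\item $X\times Y$ is Hurewicz for every Hurewicz $Y\subset 2^\w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications $(4)\to(1)\to(2)$ hold in ZFC, and $(2)\to(3)$ is Lemma~\ref{hechler}.
Every open cover of $X\times Y$ is refined by a countable cover consisting of traces of
clopen rectangles, so $(3)\to(4)$ follows from Lemma~\ref{product}.
\end{proof}

Two more lemmas are needed for the negative parts of the theorems. We claim no novelty
for the method of the first one. It is a variation on the scale construction of
\cite{BarShe01}, and a closely related result for Sierpi\'nski sets is proved in
\cite{MarPolZak25}.

\begin{lemma}\label{hereditary}
Suppose that $\hot b=\hot c$ and there is $S\subset 2^\w$ of size $\hot c$ all of whose
subsets are Hurewicz. Then there are two Hurewicz subspaces of $2^\w$ with non-Menger
product.
\end{lemma}

\begin{proof}
By Bernstein's argument, split $S$ into disjoint sets $A$ and $C$ so that $|C|=\hot c$ and
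$A$ meets every closed $K$ with $|K\cap S|=\hot c$. Enumerate $C$ injectively as
$\{c_\alpha:\alpha<\hot c\}$, and let $\la b_\alpha:\alpha<\hot c\ra$ be a
$\leq^*$-increasing dominating sequence in $[\w]^\w$. Set
$$ X=(\Fin\times A)\cup\{\la b_\alpha,c_\alpha\ra:\alpha<\hot c\}\subset\Pow(\w)\times 2^\w. $$
The closed subspace $\{\la x,y,y'\ra\in X\times C:y=y'\}$ of $X\times C$ projects onto
$\{b_\alpha:\alpha<\hot c\}$, so $X\times C$ is not Menger. It remains to show that $X$ is
Hurewicz.

Let $R\supset X$ be a $G_\delta$-set. Then $R'=\{y:\Fin\times\{y\}\subset R\}$ is a
$G_\delta$-set containing $A$, and hence $|S\setminus R'|<\hot c$. Since $S\cap R'$ is
Hurewicz, there is a $\sigma$-compact $E$ with $S\cap R'\subset E\subset R'$. The set
$R''=\{x:\{x\}\times E\subset R\}$ contains $\Fin$, and its complement is $\sigma$-compact,
being a projection of $(\Pow(\w)\times E)\setminus R$. Thus there is $\gamma$ such that
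$x<^*b_\gamma$ for all $x\notin R''$. The set
$$ L=\{x\subset\w:|x\cap b_\gamma(n)|\leq n\mbox{ for almost all }n\} $$
is $\sigma$-compact and equals $\Fin\cup\{x\in[\w]^\w:b_\gamma\leq^*x\}$. So $L\subset R''$,
i.e., $L\times E\subset R$. Finally, $X\setminus(L\times E)$ has size less than $\hot b$, and
therefore it is also covered by a $\sigma$-compact subset of $R$.
\end{proof}

\begin{lemma}\label{successor}
If $\hot b=\nu^+$ and $\mathrm{cf}(\nu)=\w$, then {\rm (CC)} fails.
\end{lemma}

\begin{proof}
We first find points $z_\alpha$, $\alpha<\hot b$, in a copy $Z$ of the Cantor space such
that every countable $Q\subset Z$ is contained in a $G_\delta$-set $R$ with
$|\{\alpha:z_\alpha\in R\}|<\hot b$.

For $\nu=\w$ this is classical. Let $\la a_\alpha,a'_\alpha:\alpha<\w_1\ra$ be a Hausdorff
gap. The $G_\delta$-sets
$R_\alpha=\{x\subset\w:a_\alpha\not\subset^*x\mbox{ or }|x\cap a'_\alpha|=\w\}$ increase and
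cover $\Pow(\w)$, and $a_\beta\notin R_\alpha$ for $\beta\geq\alpha$. So we can take
$z_\alpha=a_\alpha$.

Let $\nu>\w$. By a theorem of Shelah \cite{She94} there are uncountable regular cardinals
$\nu_n$ increasing to $\nu$ and a sequence $\la f_\alpha:\alpha<\nu^+\ra$ which is increasing
and cofinal in $\la\prod_n\nu_n,<^*\ra$. Fix distinct $y_\xi\in 2^\w$ for $\xi<\nu$, and set
$$ z_\alpha=\la y_{f_\alpha(n)}:n\in\w\ra\in Z=(2^\w)^\w. $$
Given a countable $Q\subset Z$, let $Q_0$ be the set of all coordinates of its elements. The
set $\{y_\xi:\xi<\nu\}\setminus Q_0$ has size less than $\hot b$, so it is Hurewicz, and
hence it misses some $G_\delta$-set $R_0\supset Q_0$. Then $R=R_0^\w$ is a $G_\delta$-set
containing $Q$. If $z_\alpha\in R$, then for all $n$
$$ f_\alpha(n)\leq\sup\{\xi<\nu_n:y_\xi\in Q_0\}<\nu_n, $$
which is possible only for boundedly many $\alpha<\nu^+$.

Now take an unbounded $\{b_\alpha:\alpha<\hot b\}\subset[\w]^\w$ and set
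$X=\{\la b_\alpha,z_\alpha\ra:\alpha<\hot b\}\subset\Pow(\w)\times Z$. The first projection
shows that $X$ is not Hurewicz. Let $Q$ be countable and disjoint from $X$. By the choice of
the $z_\alpha$, there is a $G_\delta$-set $R\supset Q$ with $|R\cap X|<\hot b$. As $R\cap X$ is
Hurewicz, it misses some $G_\delta$-set $R'\supset Q$. Then $R\cap R'$ contains $Q$ and misses
$X$. Thus the complement of $X$ is countably controlled.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main_cc}.} \
The first sentence follows from Proposition~\ref{prop_char} and Lemma~\ref{successor}. For
the second, note that under GCH an uncountable regular $\kappa$ satisfies the hypothesis of
Theorem~\ref{main}(1) exactly when it is not the successor of a cardinal of countable
cofinality. \hfill $\Box$
\medskip

To pass from sets of reals to general spaces we use upward closures, as in
\cite{Zdo05,RepZdo17}.
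\medskip

\noindent\textit{Proof of Theorem~\ref{main}.} \
(1) Let $X$ be Hurewicz, let $Y$ have one of the three properties, and let $X\times Y$ be
Lindel\"of. It is enough to consider covers of $X\times Y$ of the form
$\{A'_{n,k}\times B_{n,k}:k\in\w\}$, $n\in\w$, consisting of open rectangles. For $x\in X$ set
$$ I(x)=\{\la n,k\ra:x\in A'_{n,k}\},\qquad \Phi(x)=\{a\subset\w\times\w:a\supset I(x)\}, $$
and let $X^*=\bigcup_{x\in X}\Phi(x)$, a subspace of the Cantor space $\Pow(\w\times\w)$.

Each $\Phi(x)$ is compact. If $O\supset\Phi(x)$ is open, then $\{a:a\supset s\}\subset O$ for
some finite $s\subset I(x)$, and hence $\{x\in X:\Phi(x)\subset O\}$ is open. So every open
cover $\U$ of $X^*$ gives an open cover of $X$ by the sets
$\{x:\Phi(x)\subset\bigcup\V\}$, $\V\in[\U]^{<\w}$. Applying the Hurewicz property of $X$ to
such covers, we see that $X^*$ is Hurewicz. By Proposition~\ref{prop_char} it satisfies
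$(\ddagger)$.

The sets $A_{n,k}=\{a:\la n,k\ra\in a\}$ are clopen, and $\{A_{n,k}\times B_{n,k}:k\in\w\}$
covers $X^*\times Y$ for each $n$. Take $g$ from Lemma~\ref{product}. Since $I(x)\in A_{n,k}$
iff $x\in A'_{n,k}$, the families $\{A'_{n,k}\times B_{n,k}:k\leq g(n)\}$ witness the required
property of $X\times Y$. Metrizable Hurewicz spaces are second countable, so their finite
products are Lindel\"of, and productivity follows.

(2) Fix an infinite $\nu<\kappa$ with $\nu^\w\geq\kappa$ in $V$, and let
$S=2^\w\cap V[G_\nu]$. Distinct functions $e:\w\to\nu$ from $V$ give distinct sequences
$\la d_{e(n)}:n\in\w\ra\in V[G_\nu]$, so $|S|=\kappa=\hot c$. By Lemma~\ref{hereditary} it
suffices to find, for every $G_\delta$-set $R$, a $\sigma$-compact $E$ with
$S\cap R\subset E\subset R$.

Write $R=\bigcap_nO_n$ with $O_n$ open and decreasing, and write $O_n$ as an increasing union
of clopen sets $O_{n,k}$. These data are coded in $V[G_\beta]$ for some $\beta\in[\nu,\kappa)$.
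For $x\in S\cap R$ the function $n\mapsto\min\{k:x\in O_{n,k}\}$ lies in $V[G_\beta]$, so it is
dominated by $d_\beta$. Hence $E=\{x:x\in O_{n,d_\beta(n)}\mbox{ for almost all }n\}$ is as
required. \hfill $\Box$

\section{Proof of Theorem~\ref{main_neg}}

If $\hot d=\w_1<\hot c$, there are too many $G_\delta$-sets to treat one at a time. Instead we
build $\w_1$ many $\sigma$-compact sets in advance, and a double use of a scale shows that
every relevant $G_\delta$-set contains one of them.
\medskip

\noindent\textit{Proof of Theorem~\ref{main_neg}(1).} \
Let $\la h_\alpha:\alpha<\w_1\ra$ be $\leq^*$-increasing and dominating, with $h_\alpha(n)>n$
for all $\alpha,n$. For each limit $\delta\in[\w,\w_1)$ fix an increasing sequence
$\la\delta[k]:k\in\w\ra$ cofinal in $\delta$. Assign to each $\xi\in[\w,\w_1)$ a pair
$\la\delta_\xi,i_\xi\ra$, where $\delta_\xi\in[\w,\xi]$ is a limit ordinal and $i_\xi\in 2$, so
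that every pair $\la\delta,i\ra$ is assigned to uncountably many $\xi$.

By recursion on $\xi<\w_1$ we construct $D_\xi\subset\w$, $t_\xi:D_\xi\to 2$, and
$x^0_\xi,x^1_\xi\in 2^\w$ with the following properties.
\begin{itemize}
\item[$(i)$] If $\xi<\w$, then $t_\xi=\emptyset$. If $\xi\geq\w$ and
$\la\delta_\xi,i_\xi\ra=\la\delta,i\ra$, then $t_\xi=\bigcup_{k}x^i_{\delta[k]}\uhr J_k$ for some
pairwise disjoint intervals $J_k=[n_k,h_\delta(n_k))$ with $n_k\geq h_\xi(k)$.
\item[$(ii)$] If $e\subset\xi+1$ is finite and non-empty and $\gamma\leq\min e$, then
$[n,h_\gamma(n))$ misses $\bigcup_{\eta\in e}D_\eta$ for infinitely many $n$.
\item[$(iii)$] $t_\eta\subset^*x^0_\xi$ and $t_\eta\subset^*x^1_\xi$ for all $\eta\leq\xi$.
\item[$(iv)$] $x^0_\eta\neq^*x^1_\zeta$ for all $\eta,\zeta\leq\xi$, and the enumeration of
$\{n:x^0_\xi(n)\neq x^1_\xi(n)\}$ dominates $h_\xi$.
\end{itemize}

Suppose that we are at stage $\xi\geq\w$, and let $\la\delta,i\ra=\la\delta_\xi,i_\xi\ra$. Write
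$\xi$ as an increasing union of finite sets $e_k$. List, each infinitely often, all pairs
$\la e,\gamma\ra$ with $e\in[\xi]^{<\w}$ and $\gamma\leq\min(e\cup\{\xi\})$. At step $k$, take the
$k$th pair $\la e,\gamma\ra$ and use $(ii)$ to reserve an interval $[n,h_\gamma(n))$ which lies
above $J_0,\ldots,J_{k-1}$ and misses $\bigcup_{\eta\in e}D_\eta$. Then choose $n_k\geq h_\xi(k)$
above the reserved interval so that
\begin{itemize}
\item $J_k=[n_k,h_\delta(n_k))$ misses $D_\eta$ for all $\eta\in e_k$ with $\eta\geq\delta$; and
\item $x^i_{\delta[k]}$ agrees with $t_\eta$ on $D_\eta\setminus n_k$ for all $\eta\in e_k$ with
$\eta\leq\delta[k]$.
\end{itemize}
The first requirement is met by infinitely many numbers by $(ii)$, and the second by almost all
numbers by $(iii)$. Define $t_\xi$ as in $(i)$. The reserved intervals miss $D_\xi$, so $(ii)$ is
preserved. For each $\eta<\xi$ one of the two requirements applies to $\eta$ for almost all $k$.
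Hence $t_\xi$ and $t_\eta$ disagree at only finitely many points of $D_\xi\cap D_\eta$.

Now let $\xi$ be finite or infinite. By the above and $(iii)$, any two of the countably many
functions $t_\eta$, $\eta\leq\xi$, disagree only finitely often. So there is $x\in 2^\w$ with
$t_\eta\subset^*x$ for all $\eta\leq\xi$. By $(ii)$ there is an infinite $T\subset\w$ almost
disjoint from every $D_\eta$, $\eta\leq\xi$, and by thinning it out we may assume that its
enumeration dominates $h_\xi$. Pick $w\in 2^T$ such that neither $w$ nor $1-w$ is almost equal to
any $x^j_\eta\uhr T$, where $\eta<\xi$ and $j\in 2$. Let $x^0_\xi$ and $x^1_\xi$ agree with $x$
outside $T$, and with $w$ and $1-w$, respectively, on $T$. This completes the construction.

Set $X_i=\{x\in 2^\w:\exists\xi<\w_1\,(x=^*x^i_\xi)\}$. By $(iv)$, the map
$\la x,y\ra\mapsto\{n:x(n)\neq y(n)\}$ sends $X_0\times X_1$ continuously onto a dominating subset
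of $[\w]^\w$. Thus $X_0\times X_1$ is not Menger.

To see that $X_i$ is Hurewicz, let $R=\bigcap_kO_k\supset X_i$, where the $O_k$ are open and
decreasing. All finite modifications of $x^i_\gamma$ lie in $O_k$. Hence there is
$g_{\gamma,k}\in\w^\w$ such that, for every $n$, each $x$ agreeing with $x^i_\gamma$ on
$[n,g_{\gamma,k}(n))$ belongs to $O_k$. By closing off, find a limit $\delta\in[\w,\w_1)$ such that
$g_{\gamma,k}\leq^*h_\delta$ for all $\gamma<\delta$ and $k\in\w$. Choose $l\in\w^\w$ with
$$ g_{\delta[k],k}(n)\leq h_\delta(n)\quad\mbox{for all }k\mbox{ and all }n\geq l(k). $$
Next, choose $\xi$ such that $\la\delta_\xi,i_\xi\ra=\la\delta,i\ra$ and $l\leq^*h_\xi$.

Consider the $\sigma$-compact set $E=\{x\in 2^\w:t_\xi\subset^*x\}$. If $x\in E$, then for almost
all $k$ we have $n_k\geq l(k)$ and $x$ agrees with $x^i_{\delta[k]}$ on $[n_k,h_\delta(n_k))$, which
gives $x\in O_k$. Thus $E\subset R$. By $(iii)$ the set $X_i\setminus E$ is countable, so
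$E\cup X_i$ is a $\sigma$-compact set between $X_i$ and $R$. \hfill $\Box$
\medskip

The second part combines the usual way of building $\gamma$-sets and filters which are
Fr\'echet--Urysohn for finite sets, see \cite{GalMil84,GruSze05}, with a diagonalization against
all possible bounds.
\medskip

\noindent\textit{Proof of Theorem~\ref{main_neg}(2).} \
Let $\la R_\xi,h_\xi,i_\xi\ra$, $\xi<\hot c$, list all triples consisting of a $G_\delta$-subset of
$\Pow(\w)$, an element of $\w^\w$, and an element of $2$. We construct sets
$a^0_\xi,a^1_\xi\subset\w$ by recursion. Denote by $\I^i_\xi$ the ideal generated by
$\Fin\cup\{a^i_\eta:\eta<\xi\}$. We maintain that
\begin{equation}\label{eq_ideals}
a\cap b\mbox{ is finite and }a\cup b\mbox{ is co-infinite for all }
a\in\I^0_\xi,\ b\in\I^1_\xi.
\end{equation}

At stage $\xi$ assume that $i_\xi=0$, the other case being symmetric. If $\I^0_\xi\subset R_\xi$,
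write $R_\xi=\bigcap_kO_k$ with $O_k$ open and decreasing. Otherwise let $O_k=\Pow(\w)$ for all $k$.
For a finite $e\subset\xi$ set $a^i_e=\bigcup_{\eta\in e}a^i_\eta$. Let $Z_{e,k}$ be the set of all
quadruples $\la l,n,m,s\ra$ such that
\begin{itemize}
\item $k\leq l<n<m<\w$, $m>h_\xi(n)$, and $l\notin a^0_e\cup a^1_e$;
\item $a^0_e\cap[n,m)\subset s\subset[n,m)\setminus a^1_e$; and
\item every $x\subset\w$ with $x\cap[n,m)\subset s$ belongs to $O_k$.
\end{itemize}
This set is infinite. Indeed, by (\ref{eq_ideals}) there are $l\geq k$ outside $a^0_e\cup a^1_e$ and
$n>l$ with $a^0_e\cap a^1_e\subset n$. The compact set $\Pow(a^0_e\cup n)$ is contained in $O_k$, so
$\la l,n,m,a^0_e\cap[n,m)\ra\in Z_{e,k}$ for all large $m$.

The sets $Z_{e,k}$ decrease as $e$ and $k$ grow, and there are fewer than $\hot p$ of them. So they
have an infinite pseudointersection. Choose in it quadruples
$\la l_k,n_k,m_k,s_k\ra\in Z_{\emptyset,k}$ with $m_k\leq l_{k+1}$, and set
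$$ a^0_\xi=\bigcup_{k\in\w}s_k,\qquad a^1_\xi=\bigcup_{k\in\w}\big([n_k,m_k)\setminus s_k\big). $$
These two sets are disjoint and contain no $l_k$. For every finite $e\subset\xi$ the sets
$a^0_\xi\cap a^1_e$ and $a^1_\xi\cap a^0_e$ are finite, and $l_k\notin a^0_e\cup a^1_e$ for almost
all $k$. Thus (\ref{eq_ideals}) is preserved.

Let $\I^i=\bigcup_{\xi<\hot c}\I^i_\xi$. Given a $G_\delta$-set $R\supset\I^0$, take $\xi$ with
$R_\xi=R$ and $i_\xi=0$. The set $E=\{x\subset\w:|x\cap a^1_\xi|<\w\}$ is $\sigma$-compact and
contains $\I^0$. Each $x\in E$ satisfies $x\cap[n_k,m_k)\subset s_k$ for almost all $k$, so
$E\subset R$. Hence $\I^0$ is Hurewicz, and by symmetry so is $\I^1$.

Finally, by (\ref{eq_ideals}) the formula $\phi(a,b)(n)=\min(\w\setminus(a\cup b\cup n))$ defines a
continuous map $\phi:\I^0\times\I^1\to\w^\w$. For every $\xi$, the numbers $n_k$ chosen at stage
$\xi$ satisfy $\phi(a^0_\xi,a^1_\xi)(n_k)>h_\xi(n_k)$. So the range of $\phi$ is unbounded, and
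$\I^0\times\I^1$ is not Hurewicz. \hfill $\Box$

\end{document}
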